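# Sublinear approximation of optimal temporally connected designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a temporally connected graph on $n$ vertices, we want to keep as few of its labels as possible while every vertex can still reach every other by a journey. Keeping one tree of journeys per vertex is an $O(n)$-approximation, and to our knowledge no better ratio was known for general temporal graphs. We give an $O((n\log n)^{2/3})$-approximation. It applies to directed and undirected graphs, to strict and non-strict journeys, and to any number of labels per edge. For arbitrary label costs and an arbitrary set of pairs to be connected we obtain the ratio $O(n^{2/3+\varepsilon})$, where $O(n^{1+\varepsilon})$ was known.

A second rounding method gives the ratio $\tilde O(\sqrt{\alpha n})$ for unit costs and labels in $\{1,\dots,\alpha\}$. This is new even for static graphs: it improves the ratio for unweighted Directed Steiner Forest from $O(n^{4/7+\varepsilon})$ to $O(\sqrt n\log^2 n)$. Finally, we prove that the flow relaxation has integrality gap at least $n^{1/2-\varepsilon}$ for both unit-cost problems. This determines the exponent of the gap in the static case.

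## 1 Introduction and motivation

In a temporal graph each edge carries a set of labels, which are the times at which it can be used. Information moves along journeys, that is, along paths whose labels increase. The graph is temporally connected (has the property TC) if every vertex has a journey to every other vertex.

Akrida, Gąsieniec, Mertzios and Spirakis [2] considered a designer who receives such a graph, pays for each label that is kept, and must preserve TC. This is the temporal counterpart of the minimum spanning tree problem. It is now usually called *Minimum Temporal Spanner*.

The optimum can be linear in $n$, and it can be quadratic [3]. A design with fewer than $n^2$ labels is always easy to find. The basic algorithmic question is whether one can do substantially better when a cheap design exists. For instance, if $O(n)$ labels suffice, can we find a design with $O(n^{1.99})$ labels?

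We show that we can. Every instance with optimum $\mathrm{opt}$ admits an efficiently computable design with $\tilde O(n\cdot \mathrm{opt}^{2/3})$ labels.

### 1.1 The model and definitions

We use one model that covers the usual variants.

**Definition 1 (Temporal network).** A temporal network consists of a set $V$ of $n\ge2$ vertices and a finite set $A$ of *time arcs*. A time arc $e$ has a tail, a head, a departure time $\operatorname{dep}(e)$, an arrival time $\operatorname{arr}(e)\ge \operatorname{dep}(e)$ and a cost $c(e)\ge0$.

**Definition 2 (Journey).** A journey is a sequence $e_1,\dots,e_k$ of time arcs in which the head of $e_i$ is the tail of $e_{i+1}$ and $\operatorname{arr}(e_i)\le \operatorname{dep}(e_{i+1})$.

Journeys may repeat vertices. This does not affect reachability, because closed portions can be cut out.

**Definition 3 (Design).** Let $D$ be a nonempty set of *demands*. A demand is a pair $(s,t)$ of distinct vertices for which an $(s,t)$-journey exists. A set $F\subseteq A$ *settles* the demand if it contains such a journey. A *design* is a set that settles all demands, and $\mathrm{opt}$ is the minimum cost of a design.

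A label $l$ on an undirected edge $\{u,v\}$ gives two opposite time arcs with departure time $l$. Their arrival time is $l+1$ for strict journeys, as in [2], and $l$ for non-strict journeys. Paying for the two arcs separately changes the optimum by a factor of at most two. Up to this factor, Minimum Temporal Spanner is the case of unit costs in which all pairs are demands. If all times are equal, we obtain the static *Directed Steiner Forest* problem.

**Definition 4 (Time-expanded graph).** The digraph $H$ has a node $(v,\theta)$ for each time $\theta$ at which a time arc leaves or enters $v$. A *free* arc, of cost zero, leads from each node of $v$ to the next one in time. A time arc $e$ from $u$ to $v$ becomes an arc from $(u,\operatorname{dep}(e))$ to $(v,\operatorname{arr}(e))$. We write $N$ for the number of nodes of $H$.

We speak of *vertices* of the network and *nodes* of $H$. A demand $(s,t)$ asks for a path in $H$ from the first node of $s$ to the last node of $t$.

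**Definition 5 (Fractional design).** A vector $x\in\mathbb R_{\ge0}^A$ *supports* a flow in $H$ if the flow on each time arc $e$ is at most $x_e$. It is a fractional design if, for each demand separately, it supports a unit flow. We write $\mathrm{lp}$ for the minimum of $c(x)=\sum_e c(e)x_e$ over fractional designs.

This is a linear program of polynomial size, and $\mathrm{lp}\le\mathrm{opt}$. Decomposing the flow of a demand $d$ gives a random simple path $J_d$ in $H$, which we also regard as a journey, with

$$\Pr[e\in J_d]\le x_e\qquad(e\in A).\tag{1}$$

Let $\tau$ be the number of vertices that occur in demands. Each source has outgoing $x$-weight at least one, and each sink has incoming $x$-weight at least one. For unit costs this gives

$$\mathrm{lp}\ge\tau/2.\tag{2}$$

Our algorithms are randomised. They run in expected polynomial time and always meet the stated bounds. We write $\log$ for $\log_2$ and $[k]$ for $\{1,\dots,k\}$.

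### 1.2 Previous work and our contribution

Kempe, Kleinberg and Kumar [18] asked how sparse a temporally connected subgraph can be. Akrida et al. [2] proved that maximising the number of removed labels is APX-hard.

Axiotis and Fotakis [3] showed that $\Omega(n^2)$ labels may be needed and that minimising the number of kept labels is APX-hard. For arbitrary costs they gave the ratio $O(\min\{n^{1+\varepsilon},(\Delta M)^{2/3+\varepsilon}\})$, where $M$ is the number of labels and $\Delta$ the maximum degree. The second term comes from a reduction to Directed Steiner Forest. The known algorithms for that problem give no sublinear ratio in this way, since $N$ can be quadratic in $n$ even with one label per edge.

For Directed Steiner Forest itself, Berman et al. [6] obtained $O(n^{2/3+\varepsilon})$. For unit costs this was improved to $O(n^{3/5+\varepsilon})$ by Chlamtáč et al. [14], and then to $O(n^{4/7+\varepsilon})$ by Abboud and Bodwin [1] (see also [8]).

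Our ratios are as follows.

| Problem | Earlier ratio in terms of $n$ | This paper |
|---|---|---|
| Minimum Temporal Spanner | $O(n)$ | $O((n\log n)^{2/3})$, Theorem 1 |
| The same, with arbitrary costs | $O(n^{1+\varepsilon})$ [3] | $O(n^{2/3+\varepsilon})$, Theorem 2 |
| Unweighted Directed Steiner Forest | $O(n^{4/7+\varepsilon})$ [1] | $O(\sqrt n\log^2n)$, Corollary 1 |

The last line is a special case of Theorem 3, which gives the ratio $O(\sqrt N\log^2N)$ for all unit-cost networks. Theorem 4 gives the integrality gaps.

The overall plan comes from static network design. A demand that can use many vertices is routed through a hitting set, and one that can use few is settled by rounding a linear program. This plan is due to Feldman, Kortsarz and Nutov [16], Dinitz and Krauthgamer [15] and Berman et al. [6]. The outer loop of Theorem 2 follows [6, 16].

We add two ingredients.

1. Both halves of the plan can be charged to *vertices*, however many times each vertex is available (Lemmas 4 and 5).
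2. Rounding is useful even for the demands that it fails to settle. Each such demand has $h\sqrt N$ intermediate nodes that are within $h$ missing arcs of both its ends, for some $h\ge1$ (Lemma 8). Demands that are more expensive to complete therefore have proportionally smaller hitting sets.

#### 1.2.1 Further related work

**Special classes.** Temporal cliques have spanners with $O(n\log n)$ edges [11], and in fact with $7n$ edges [4]. Finding a minimum spanner remains hard when each edge has one label and adjacent edges have different labels [10].

**Freely chosen labels.** Carnevale, D'Angelo and Olsen [9] approximate the cheapest TC labelling of a static graph when the largest label is bounded. We apply our results to this problem in Corollary 2.

**Integrality gaps.** Bodwin, Hoppenworth and Trabelsi [7] derive polynomial gaps for Directed Steiner Forest from extremal path systems. Our unit-cost construction combines Behrend's convexity argument [5], alternation of coordinates as in Hesse [17], and random matchings as in [12, 15].

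## 2 Sampling time arcs from a fractional design

We use the greedy hitting set algorithm in the following standard form.

**Lemma 1.** Suppose a finite ground set has nonnegative weights with total $Y$, and each of $k$ given subsets has weight at least $w>0$. Then a hitting set of size $O((Y/w)\log(2k))$ can be found in polynomial time.

*Proof.* By weighted averaging, some element lies in a $w/Y$ fraction of the sets not yet hit. Choose it and repeat. ∎

A *sample of rate $r$* from $x$ is a set $S$ that contains each time arc $e$ independently with probability $\min\{1,rx_e\}$. Its expected cost is at most $r\,c(x)$.

We analyse a sample by revealing it gradually. To *inspect* an arc is to ask whether it belongs to $S$. The arc is *accepted* if it does and *rejected* otherwise.

**Lemma 2.** Suppose a procedure inspects distinct arcs, choosing each on the basis of the earlier answers, and never accepts more than $b$ arcs. Then the rejected arcs have total $x$-weight at least $w$ with probability at most $2^be^{-rw/2}$.

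*Proof.* Let $a$ be the current number of accepted arcs, let $W$ be the current weight of the rejected arcs, and put $Z=2^{-a}e^{rW/2}$. Consider the inspection of an arc $e$, and let $p=rx_e$. If $p\ge1$, then $Z$ is halved. Otherwise the expected factor by which $Z$ changes is

$$(1-p)e^{p/2}+\frac p2\le\Big(1-\frac p2\Big)^2e^{p/2}+\frac p2\le1 .$$

Thus $\mathbb E Z\le1$ at the end. If $W\ge w$, then $Z\ge2^{-b}e^{rw/2}$, and Markov's inequality applies. ∎

The first procedure that we analyse is the usual search for foremost journeys.

**Algorithm 1 (Foremost search).** The input is a vertex set $U$, a source $s\in U$, a starting time $\theta\ge-\infty$ and a set $S\subseteq A$.

1. Mark $s$ as reached and set $a(s)=\theta$.
2. Call a time arc $e$ from $u$ to $v$ a *candidate* if it has not been inspected, $u$ is reached, $a(u)\le\operatorname{dep}(e)$, and $v\in U$ is not reached.
3. While there is a candidate, inspect one with the smallest arrival time. If this arc $e$ is accepted, mark its head $v$ as reached and set $a(v)=\operatorname{arr}(e)$.

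Fewer than $|U|$ arcs are accepted. They contain a journey from $s$ to each reached vertex, departing at time $\theta$ or later.

**Lemma 3.** Let $J$ be a journey from $s$ that stays in $U$, departs at time $\theta$ or later, and contains no rejected arc. Then Algorithm 1 reaches every vertex of $J$.

*Proof.* The values $a(v)$ are assigned in nondecreasing order. Indeed, when $v$ is reached, both the remaining candidates and the new ones have arrival time at least $a(v)$.

We show by induction along $J$ that the head $v$ of each arc $e$ is reached with $a(v)\le\operatorname{arr}(e)$. By induction, the tail $u$ is reached with $a(u)\le\operatorname{dep}(e)$. If $v$ is reached no later than $u$, then $a(v)\le a(u)\le\operatorname{arr}(e)$.

Otherwise $e$ becomes a candidate when $u$ is reached. Since $e$ is never rejected, it remains a candidate until $v$ is reached. The arc that reaches $v$ therefore has arrival time at most $\operatorname{arr}(e)$. ∎

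Taking $U=V$ and $S=A$ for every source gives a design with fewer than $n^2$ arcs. Taking a sample for $S$ gives the next lemma. It is a temporal version of the rounding lemma of [6], and its bound does not depend on the number of labels.

**Lemma 4.** Let $x\ge0$, $b\ge1$ and $D'\subseteq D$. Suppose that for each $d\in D'$ there is a set $U_d$ of at most $b$ vertices such that $x$ supports a flow of value $1/4$ for $d$ on the nodes of these vertices. Then we can find a set of cost $O((b+\log n)\,c(x))$ that settles all of $D'$.

*Proof.* Take a sample $S$ of rate $r=8(b+4\ln n)$. For $d=(s,t)$, run Algorithm 1 on $U_d$ from $s$ with $\theta=-\infty$.

If $t$ is not reached, then by Lemma 3 every path of the flow contains a rejected arc. The rejected arcs then have weight at least $1/4$. By Lemma 2 this has probability at most $2^be^{-r/8}\le n^{-4}$.

Hence $S$ settles all of $D'$ with probability at least $3/4$. Its cost is at most $4r\,c(x)$ with probability at least $3/4$. Both properties can be checked, and we resample until both hold. ∎

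## 3 A sublinear approximation for general temporal graphs

### 3.1 Demands that can use many vertices

Fix a budget $\lambda>0$. Among the journeys of cost at most $\lambda$, let $P(s,v)$ be one from $s$ to $v$ that arrives earliest. Let $P'(v,t)$ be one from $v$ to $t$ that departs latest. The journeys $P(v,v)$ and $P'(v,v)$ are empty, with arrival time $-\infty$ and departure time $+\infty$ respectively. When these journeys exist, they can be found by shortest path computations in $H$.

**Definition 6 (Usable vertices).** For a demand $d=(s,t)$, the set $U_\lambda(d)$ consists of the vertices $v$ for which $P(s,v)$ and $P'(v,t)$ exist and $P(s,v)$ arrives no later than $P'(v,t)$ departs.

**Lemma 5.** Let $b\ge1$.

(a) Every journey for $d$ of cost at most $\lambda$ stays in $U_\lambda(d)$.

(b) We can find a set of cost $O(n^2\lambda\log n/b)$ that settles every demand with $|U_\lambda(d)|\ge b$.

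*Proof.* (a) Split the journey at one of its vertices $v$. Both parts cost at most $\lambda$. So $P(s,v)$ arrives no later than the first part, and $P'(v,t)$ departs no earlier than the second.

(b) By Lemma 1, we can find a set $X$ of $O((n/b)\log n)$ vertices that meets all these sets $U_\lambda(d)$. Keep $P(u,v)$ and $P'(v,u)$ for all $v\in X$ and $u\in V$ for which they exist. The cost is at most $2n\lambda|X|$. If $v\in X\cap U_\lambda(s,t)$, then $P(s,v)$ followed by $P'(v,t)$ is a journey. ∎

Different demands may pass through $v$ at unrelated times. Even so, one journey from each source to $v$ serves all the demands of that source for which $v$ is usable.

### 3.2 Unit costs

For demands with long journeys we use an in-tree followed by an out-tree, as in the tree labelling of [2] and the pivots of [11].

**Lemma 6.** For each time arc $e$ we can find a set of fewer than $2n$ time arcs that settles every demand having a journey through $e$.

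*Proof.* Run Algorithm 1 with $U=V$ and $S=A$, starting from the head of $e$ at time $\operatorname{arr}(e)$. Then reverse all arcs, negate all times, and run it from the original tail of $e$ at time $-\operatorname{dep}(e)$. Keep $e$ and the accepted arcs of both runs.

Suppose an $(s,t)$-journey uses $e$. By Lemma 3 the first run reaches $t$ and the second reaches $s$. The two resulting journeys join through $e$. ∎

**Theorem 1.** For unit costs we can find a design with $O\big(n(\mathrm{lp}\cdot\log n)^{2/3}\big)$ time arcs. In particular, Minimum Temporal Spanner has an $O((n\log n)^{2/3})$-approximation.

*Proof.* Compute an optimal fractional design $x$, and set

$$\lambda=(\mathrm{lp}\cdot\log n)^{1/3},\qquad b=\frac{n\log n}{\lambda}.$$

Since $\mathrm{lp}\le n^2$, we have $b\ge\log n$. Divide the demands into three classes.

1. *Demands with $|U_\lambda(d)|\ge b$.* Lemma 5(b) settles them with $O(n^2\lambda\log n/b)$ arcs.

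2. *Other demands for which $J_d$ has at most $\lambda$ time arcs with probability at least $1/2$.* By Lemma 5(a), half of their flow stays in $U_\lambda(d)$, which has fewer than $b$ vertices. Lemma 4 settles them with $O(b\cdot\mathrm{lp})$ arcs.

3. *The remaining demands.* Here the expected number of time arcs of $J_d$ is at least $\lambda/2$. By (1), the time arcs that lie on journeys for $d$ have $x$-weight at least $\lambda/2$. Lemma 1 gives $O(\mathrm{lp}\cdot\log n/\lambda)$ time arcs such that each of these demands has a journey through one of them. Applying Lemma 6 to each uses $O(n\cdot\mathrm{lp}\cdot\log n/\lambda)$ arcs.

Each of the three bounds is $O(n\lambda^2)$, which proves the first statement. If all pairs are demands, then $\mathrm{lp}\ge n/2$ by (2). Dividing by $\mathrm{lp}$ gives the ratio. ∎

### 3.3 Arbitrary costs

The trees of Lemma 6 can be expensive when costs vary, so we replace them by junction trees. A *junction tree* in a digraph is the union of an in-tree and an out-tree with a common root. It *covers* $(s,t)$ if $s$ lies in the in-tree and $t$ in the out-tree. Its *density* is its cost divided by the number of demands it covers.

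**Lemma 7 (Chekuri, Even, Gupta and Segev [13]).** For each fixed $\eta>0$ there is a polynomial-time algorithm that, given a digraph with nonnegative arc costs and $k$ demands, finds a junction tree whose density is $O(k^\eta)$ times the minimum.

**Theorem 2.** For each fixed $\varepsilon>0$, and for arbitrary costs and demands, we can find a design of cost $O(n^{2/3+\varepsilon})\cdot\mathrm{opt}$.

*Proof.* Let $c_0$ be the largest cost of settling a single demand optimally. If $c_0=0$ the problem is trivial. Otherwise $c_0\le\mathrm{opt}\le n^2c_0$. We run the algorithm below for the $O(\log n)$ values $g=c_0,2c_0,4c_0,\dots$ up to $2n^2c_0$, and return the cheapest result. For the analysis we may thus assume $\mathrm{opt}\le g\le2\,\mathrm{opt}$.

Put $b=n^{2/3}$ and $\lambda=g/b$. Lemma 5(b) settles the demands with $|U_\lambda(d)|\ge b$ at cost $O(bg\log n)$. The others are settled in rounds. If $k$ of them remain, we compute two candidate sets.

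- The first is the junction tree of Lemma 7 in $H$, with $\eta=\varepsilon/4$.
- For the second, minimise $c(x)$ subject to the following constraints. For each remaining demand $d$, the vector $x$ supports a flow of value $y_d\in[0,1]$ on the nodes of $U_\lambda(d)$, and $\sum_dy_d\ge k/2$. If this program is feasible, then at least $k/3$ demands have $y_d\ge1/4$. Apply Lemma 4 to them.

We keep the candidate with the smaller cost per settled demand. To bound this quantity, fix an optimal design. Choose in it a journey without repeated vertices for each remaining demand.

Suppose first that at least $k/2$ of these journeys cost at most $\lambda$. By Lemma 5(a), the program is feasible with value at most $\mathrm{opt}$. The second candidate then costs $O(b\cdot\mathrm{opt}/k)$ per demand.

Otherwise the costs of the journeys sum to at least $k\lambda/2$. Some arc of the optimal design then lies on at least $k\lambda/(2\,\mathrm{opt})\ge k/(2b)$ of them. Its tail in $H$ is the root of a junction tree of cost at most $2\,\mathrm{opt}$ that covers these demands. Since $k\le n^2$, the first candidate costs $O(n^{\varepsilon/2}b\cdot\mathrm{opt}/k)$ per demand.

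A round that settles $j$ of the $k$ remaining demands therefore costs $(j/k)\cdot O(n^{\varepsilon/2}b)\cdot\mathrm{opt}$. The fractions $j/k$ sum to at most $\sum_{i\le n^2}1/i=O(\log n)$. ∎

## 4 A square-root approximation when there are few distinct times

In this section all costs are one and we work in $H$. We identify the source of a demand with its first node and the sink with its last node. We may assume $N\ge8$.

Let $x$ be an optimal fractional design, and put

$$q=\lceil\log N\rceil+1,\qquad r=64q\sqrt N.$$

Let $S$ be the union of independent samples $S_1,\dots,S_q$ of rate $r$. For nodes $u$ and $v$, let $\operatorname{miss}(u,v)$ be the least number of time arcs outside $S$ on a path from $u$ to $v$. For a demand $d=(s,t)$, define

$$Z_h(d)=\{v:\ \operatorname{miss}(s,v)\le h\text{ and }\operatorname{miss}(v,t)\le h\}.$$

**Lemma 8.** Fix a demand $d=(s,t)$. With probability at least $1-2qN^{-4}$, either $S$ settles $d$, or $|Z_h(d)|\ge h\sqrt N$ for some $h\in\{1,2,4,\dots\}$.

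*Proof.* We repeatedly discard the nodes that are far from $s$ or from $t$. Each round loses little flow, and in some round at least half of the nodes survive.

*The search.* Let $W$ be a set of nodes containing $s$. The following search assigns levels to the nodes reachable from $s$ in $H[W]$, using one sample $S_i$. Start with $R=\{s\}$ at level $0$, and repeat these steps until no arc of $H[W]$ leaves $R$.

- If an arc of $H[W]$ leaving $R$ is free or has not been inspected, choose one. Inspect it if it is a time arc. If it is free or accepted, add its head to $R$ at the current level.
- Otherwise all arcs of $H[W]$ leaving $R$ have been rejected. Increase the current level by one and add all their heads to $R$.

The search has three properties.

(i) It accepts at most $|W|$ arcs.

(ii) A node $v$ of level $j$ has $\operatorname{miss}(s,v)\le j$.

(iii) Along an arc of $H[W]$ the level increases by at most one, and it increases only if the arc was rejected.

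The first two are immediate. For (iii), consider the moment when the level of the tail is completed. If the head is still outside $R$, then the arc has been rejected and the head receives the next level.

The backward search from $t$ is defined in the same way on the reversed graph.

*The rounds.* We construct sets $W_0\supseteq W_1\supseteq\dots\supseteq W_q$, where $W_0$ contains all nodes and $W_i$ depends only on $S_1,\dots,S_i$. They will satisfy

$$\Pr_{J_d}\,[J_d\text{ stays in }W_i]\ge1-\frac i{2q}.\tag{3}$$

In particular, each $W_i$ contains $s$ and $t$. Given $W_{i-1}$, put

$$b_i=|W_{i-1}|,\qquad w_i=\frac{2(b_i+4\ln N)}r,\qquad h_i=4qw_i=\frac{b_i+4\ln N}{8\sqrt N}.$$

Run the forward and the backward search in $H[W_{i-1}]$, both with $S_i$. Let $W_i$ consist of the nodes that receive a level of at most $h_i$ in both searches. By (ii), $W_i\subseteq Z_{h_i}(d)$.

The sample $S_i$ is independent of $W_{i-1}$. By (i) and Lemma 2, each search rejects weight less than $w_i$, except with probability at most $N^{-4}$. We stop and declare failure if one of these bounds is violated. Over all rounds, failure has probability at most $2qN^{-4}$.

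Suppose there is no failure, and fix the samples. By (1), the expected number of arcs of $J_d$ rejected in round $i$ is at most $2w_i$. So the probability that $J_d$ has more than $h_i$ such arcs is at most $2w_i/h_i=1/(2q)$. If $J_d$ stays in $W_{i-1}$ and has at most $h_i$ such arcs, then by (iii) it stays in $W_i$. This proves (3).

*A round in which half of the nodes survive.* The set $W_q$ is nonempty and $N/2^q<1$. Hence $|W_i|\ge b_i/2$ for some $i$.

If $h_i<1$, then $t\in W_i$ gives $\operatorname{miss}(s,t)=0$, so $S$ settles $d$.

If $h_i\ge1$, then $b_i+4\ln N\ge8\sqrt N\ge8\ln N$. Thus $b_i\ge4\ln N$, and so $h_i\le b_i/(4\sqrt N)$. Let $h$ be the power of two with $h_i\le h<2h_i$. Then

$$|Z_h(d)|\ge|W_i|\ge b_i/2\ge h\sqrt N.\qquad∎$$

**Theorem 3.** For unit costs and arbitrary demands we can find a design with $O(\sqrt N\log^2N)\cdot\mathrm{lp}$ time arcs.

*Proof.* There are at most $N^2$ demands, so the conclusion of Lemma 8 holds for all of them with probability at least $1-2q/N^2\ge3/4$. Also $|S|\le4qr\cdot\mathrm{lp}$ with probability at least $3/4$. Both properties can be checked, and we resample until both hold. We keep $S$, which has $O(\sqrt N\log^2N)\cdot\mathrm{lp}$ arcs.

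For each power of two $h$ with $1\le h\le\sqrt N$, consider the demands with $|Z_h(d)|\ge h\sqrt N$. Lemma 1 gives a set $X_h$ of $O(\sqrt N\log N/h)$ nodes that meets all their sets $Z_h(d)$.

For each $v\in X_h$ and each source $s$ with $\operatorname{miss}(s,v)\le h$, add at most $h$ time arcs to complete a path from $s$ to $v$. Do the same for each sink $t$ with $\operatorname{miss}(v,t)\le h$. This settles the demands under consideration, and the number of added arcs is at most

$$2\tau h|X_h|=O(\tau\sqrt N\log N).$$

Every demand not settled by $S$ is considered for some $h$. There are $O(\log N)$ values of $h$, and $\tau\le2\,\mathrm{lp}$ by (2). ∎

If all labels lie in $[\alpha]$, then $N\le(\alpha+1)n$. If all times are equal, then $N\le n$. We obtain the following.

**Corollary 1.**

(a) Minimum Temporal Spanner with labels in $[\alpha]$ has an $O(\sqrt{\alpha n}\log^2(\alpha n))$-approximation.

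(b) Unweighted Directed Steiner Forest has an $O(\sqrt n\log^2n)$-approximation.

**Note.** Part (b) extends to *pairwise distance preservers*, for which [14] gives $O(n^{3/5+\varepsilon})$. Here arcs have unit costs and positive lengths, and each demand must keep a shortest path. Let $H_d$ be the union of the shortest paths for $d$. Restrict the flow of $d$, the searches and the set $Z_h(d)$ to $H_d$, and define $\operatorname{miss}$ over shortest paths only. Every path in $H_d$ is a shortest path. For $v\in H_d$, any shortest paths from $s$ to $v$ and from $v$ to $t$ join to a shortest path for $d$. The proofs of Lemma 8 and Theorem 3 therefore apply unchanged.

In *Minimum Aged Labelling* we are given a connected graph $G$ and a bound $\alpha$, and we seek a TC labelling with the fewest labels, all taken from $[\alpha]$. The ratio in [9] that holds for all feasible $\alpha$ is $O(\operatorname{diam}(G)\,n^{3/5+\varepsilon})$, which is sublinear only for small diameter.

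**Corollary 2.** Minimum Aged Labelling can be approximated within $O(\min\{(n\log n)^{2/3},\sqrt{\operatorname{diam}(G)\,n}\,\log^2n\})$.

*Proof.* For $\alpha\ge2\operatorname{diam}(G)+2$ the problem is solvable in polynomial time [9]. Otherwise give every edge all labels in $[\alpha]$, and apply Theorem 1 and Corollary 1(a). ∎

## 5 The integrality gap is at least $n^{1/2-\varepsilon}$

Theorems 1 and 3 compare their output with $\mathrm{lp}$. We now show that no such comparison can give an exponent below $1/2$.

Fix an integer $m\ge5$ and let $M$ be a large integer. Put

$$q=\lceil\log^4M\rceil,\qquad Q=qm,\qquad\beta=M^m.$$

### 5.1 The construction

**The base graph.** The layered digraph $B$ has nodes $(i,z,w)$ with $0\le i\le Q$, $z\in[qM]^m$ and $w\in\{0,\dots,QM^2\}$. An arc from layer $i-1$ to layer $i$ adds an integer $a$ with $|a|\le M$ to coordinate $j$ of $z$, where $j\equiv i\pmod m$, and adds $a^2$ to $w$. All such arcs between existing nodes are present.

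The sources are the nodes $(0,qu,0)$ with $u\in[M]^m$. The sinks are the nodes $(Q,qv,qw)$ with $v\in[M]^m$ and $w\in\{0,\dots,mM^2\}$. A source–sink pair is *critical* if $w=\|v-u\|^2$. There are $\beta^2$ critical pairs.

We connect the other pairs by a bypass. It has new nodes $(i,z,w)'$ with $0<i<Q$, $z\in[M]^m$ and $w\in\{0,\dots,mM^2\}$. We identify $(0,u,0)'$ with the source $(0,qu,0)$. Its arcs are as follows.

- For $i\le m$, an arc into layer $i$ changes coordinate $i$ of $z$ arbitrarily and adds the square of the change to $w$.
- For $m<i<Q$, an arc into layer $i$ keeps $z$ and $w$.
- The node $(Q-1,v,w)'$ has an arc to every sink $(Q,qv,qw')$ with $w'\ne w$.

The bypass connects exactly the non-critical pairs. With it, $B$ has at most $M^{m+2+o(1)}$ nodes and $M^{m+4+o(1)}$ arcs. We call a node *marked* if its layer is a multiple of $m$.

**Lemma 9.** Each critical pair has a unique path in $B$, which we call a critical path. Each node lies on at most $\beta$ critical paths. Two critical paths share at most one marked node.

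*Proof.* A path for a critical pair avoids the bypass. Its $q$ steps in coordinate $j$ sum to $q(v_j-u_j)$. Their squares therefore sum to at least $q(v_j-u_j)^2$, with equality only if every step equals $v_j-u_j$. The last component of the sink forces equality for every $j$, and these steps do form a path.

In a given layer, coordinate $j$ on this path equals $(q-i)u_j+iv_j$, where $i\in\{0,\dots,q\}$ depends only on the layer and on $j$. A given value leaves at most $M$ choices of $(u_j,v_j)$. This proves the second statement.

Two marked nodes give $(q-i)u+iv$ for two different values of $i$, and these determine $u$ and $v$. ∎

**The lift.** Replace each node of $B$ by $\beta$ copies. Replace each arc by an independent, uniformly random perfect matching from the copies of its tail to the copies of its head. For each source of $B$, add a *terminal* with an arc to each copy of that source. For each sink, add a terminal with an arc from each copy. Call the resulting digraph $\Gamma$, and let all pairs of a source terminal and a sink terminal be demands.

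Each path of $B$ lifts to $\beta$ disjoint paths. Hence the value $1/\beta$ on every arc is a fractional design, of cost at most $M^{m+4+o(1)}$.

### 5.2 Every design of the lift is large

Consider a sequence $P_1,\dots,P_p$ of lifted critical paths. It is *sparse* if its union contains at most $\beta/(2Q)$ copies of each node of $B$. An arc of $P_i$ is a *return* if the arc lies on no earlier path but its head does. Put $h=\lceil\log(4\beta^3)\rceil$.

**Lemma 10.** The matchings can be chosen so that, for every $p$, each sparse sequence of $p$ paths has at most $hp$ returns.

*Proof.* A sequence is specified by its critical pairs and its starting copies, so there are $\beta^{3p}$ specifications. Fix one. Follow its paths in order, revealing each matching arc when it is first needed. Stop if more than $\beta/(2Q)$ copies of some node have been visited.

The head of a newly revealed arc is uniform among the copies not yet used by that matching. There are at least $\beta/2$ of these, and at most $\beta/(2Q)$ of them have been visited. So each of the at most $Qp$ steps is a return with conditional probability at most $1/Q$.

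Since $h\ge6$, the probability that the sequence is sparse and has at least $hp$ returns is at most

$$\binom{Qp}{hp}Q^{-hp}\le(e/h)^{hp}\le2^{-hp}.$$

Summing over all specifications and all $p\ge1$ gives at most $\sum_{p\ge1}4^{-p}<1$. ∎

Fix such matchings. We show that a small design would contain a sparse sequence with too many returns.

**Lemma 11.** For large $M$, a subgraph of $\Gamma$ that connects the terminals of every critical pair has more than $\beta^2/(8Q)$ arcs.

*Proof.* Choose in the subgraph one path for each critical pair, and delete the terminals from these paths. By Lemma 9, what remains are lifted critical paths. Let $Y$ be the set of their nodes. Each node of $Y$ is the head of an arc of the subgraph, so it suffices to refute $|Y|\le\beta^2/(8Q)$.

Assume this inequality. At most $\beta/4$ nodes of $B$ have more than $\beta/(2Q)$ copies in $Y$. Discard the paths that pass through a copy of such a node. By Lemma 9, at most $\beta^2/4$ paths are discarded. Every sequence drawn from the remaining family $\mathcal P$ is sparse.

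Let the *load* of a node be the number of paths of $\mathcal P$ through it. At most $|Y|\le\beta^2/4$ paths of $\mathcal P$ contain a node of load one. So on at least $\beta^2/2$ paths, all $q+1$ marked nodes have load between $2$ and $\beta$.

There are at most $h$ powers of two in this range. Hence there is a power of two $\lambda\ge2$ for which at least $\beta^2/(2h)$ paths each have at least $q/h$ marked nodes of load in $[\lambda,2\lambda)$. Call these paths *good*, and call these nodes on them *chosen*.

Give each path of $\mathcal P$ an independent uniform value in $[0,1]$. List the paths of value at most $1/\lambda$ in increasing order of value. The length $p$ of the list satisfies $\mathbb Ep\le\beta^2/\lambda$.

Condition on a good path having a value $\theta\in[1/(2\lambda),1/\lambda]$. A chosen node of load $\ell$ lies on no earlier path with probability $(1-\theta)^{\ell-1}$, and

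$$\frac1{16}\le\Big(1-\frac1\lambda\Big)^{2\lambda}\le(1-\theta)^{\ell-1}\le e^{-(\lambda-1)/(2\lambda)}\le\frac45 .$$

These events are independent for the chosen nodes of the path, because by Lemma 9 no other path contains two of them.

Take two consecutive chosen nodes. With probability at least $1/80$, the second lies on an earlier path and the first does not. In that case there is a return between them. The expected number of returns in the list is therefore at least

$$\frac{\beta^2}{2h}\cdot\frac1{2\lambda}\cdot\frac{q/h-1}{80}.$$

Since $h=O(\log M)$ and $q\ge\log^4M$, this exceeds $h\beta^2/\lambda\ge h\,\mathbb Ep$ for large $M$. This contradicts Lemma 10. ∎

**Theorem 4.** For every $\varepsilon>0$ there are arbitrarily large unit-cost instances with $\mathrm{opt}\ge n^{1/2-\varepsilon}\cdot\mathrm{lp}$ for each of the following problems:

(a) Directed Steiner Forest;

(b) Minimum Temporal Spanner on undirected graphs with strict journeys.

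*Proof.* (a) The graph $\Gamma$ has $n\le M^{2m+2+o(1)}$ vertices and $\mathrm{lp}\le M^{m+4+o(1)}$. By Lemma 11, $\mathrm{opt}\ge M^{2m-o(1)}$. The gap is thus at least

$$M^{m-4-o(1)}\ge n^{(m-4)/(2m+2)-o(1)},$$

and it remains to take $m$ large.

(b) The graph $\Gamma$ has $K=Q+2$ layers of arcs. We use it in $\beta$ successive *periods*. The periods share the non-terminal vertices, and each has its own terminals. In period $j\in[\beta]$, an arc of the $i$-th layer becomes an undirected edge with label $3+(j-1)K+i$. Put $T=4+\beta K$, and add the following vertices.

- Each source terminal $s$ gets an *entrance* $s'$, joined to it with label $3$. Each sink terminal $t$ gets an *exit* $t'$, joined to it with label $T$.
- For each bit position of the period numbers and each bit value there is a *switch*. It is joined with label $3$ to the entrances of the periods that have this value in this position. It is joined with label $T$ to the exits of all other periods.
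- There are two more vertices, $z_0$ and $z_1$. The vertex $z_0$ is joined with labels $1,2$ to every other vertex except the entrances. The vertex $z_1$ is joined with labels $T+1,T+2$ to every other vertex except the exits.

We first check TC. A vertex that is not an entrance reaches all non-entrances by time $2$ through $z_0$, and then all entrances through $z_1$. An entrance reaches all non-exits through $z_1$. It reaches the exits of other periods through a switch, and the exits of its own period through $\Gamma$.

The same routes give a fractional design, with value $1$ on the added time arcs and $1/\beta$ on the forward arcs of $\Gamma$ in each period. We have $n\le M^{2m+2+o(1)}$, and $O(n\log n)$ labels were added. Hence $\mathrm{lp}\le M^{2m+4+o(1)}$.

Now consider a journey from an entrance $s'$ to an exit $t'$ of the same period $j$. Its first label must be $3$ and its last must be $T$. It cannot start through a switch, since its next edge would then have label $T$ and lead to an exit of another period. So it moves to $s$, follows edges of $\Gamma$ to $t$, and moves to $t'$.

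The part from $s$ to $t$ starts with label $3+(j-1)K+1$ and ends with label $3+jK$. It therefore has at most $K$ edges, and it crosses $K$ layers. It must be a directed path of $\Gamma$ in period $j$.

Applying Lemma 11 in each period gives $\mathrm{opt}\ge\beta^3/(8Q)=M^{3m-o(1)}$. The gap is again at least $M^{m-4-o(1)}$. ∎

## 6 Conclusions and further research

The cheapest temporally connected design can be approximated within $\tilde O(n^{2/3})$, whatever the number of labels. With arbitrary costs, the ratio $O(n^{2/3+\varepsilon})$ of [6] for static digraphs extends to all temporal networks. For unweighted Directed Steiner Forest, the integrality gap of the flow relaxation has exponent exactly $1/2$.

For Minimum Temporal Spanner our bounds place this exponent between $1/2$ and $2/3$, and we have not determined it. The proof of Lemma 8 does not extend from nodes to vertices, because the search may reach the same vertex at many levels, each time with an earlier arrival. Theorem 4 limits only algorithms that are analysed against the flow relaxation. It remains open whether another method achieves an exponent below $1/2$.

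## References

[1] A. Abboud, G. Bodwin. Reachability preservers: new extremal bounds and approximation algorithms. *SIAM J. Comput.*, 2024. Preliminary version in SODA 2018.

[2] E. C. Akrida, L. Gąsieniec, G. B. Mertzios, P. G. Spirakis. The complexity of optimal design of temporally connected graphs. *Theory Comput. Syst.* 61, 2017.

[3] K. Axiotis, D. Fotakis. On the size and the approximability of minimum temporally connected subgraphs. ICALP 2016. arXiv:1602.06411.

[4] J. Baligács. Temporal cliques admit linear spanners. arXiv:2606.05156, 2026.

[5] F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. *Proc. Natl. Acad. Sci. USA* 32, 1946.

[6] P. Berman, A. Bhattacharyya, K. Makarychev, S. Raskhodnikova, G. Yaroslavtsev. Approximation algorithms for spanner problems and Directed Steiner Forest. *Inf. Comput.* 222, 2013.

[7] G. Bodwin, G. Hoppenworth, O. Trabelsi. Bridge girth: a unifying notion in network design. FOCS 2023. arXiv:2212.11944.

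[8] G. Bodwin, T. Le. Improved online reachability preservers. arXiv:2410.20471, 2024.

[9] D. Carnevale, G. D'Angelo, M. Olsen. Approximating optimal labelings for temporal connectivity. arXiv:2504.16837, 2025.

[10] A. Casteigts, M. Döring, H. Molter, M. Zehavi. Minimum temporal spanners in happy graphs. arXiv:2604.24227, 2026.

[11] A. Casteigts, J. G. Peters, J. Schoeters. Temporal cliques admit sparse spanners. *J. Comput. Syst. Sci.* 121, 2021.

[12] M. Charikar, M. Hajiaghayi, H. Karloff. Improved approximation algorithms for label cover problems. *Algorithmica* 61, 2011.

[13] C. Chekuri, G. Even, A. Gupta, D. Segev. Set connectivity problems in undirected graphs and the directed Steiner network problem. *ACM Trans. Algorithms* 7, 2011.

[14] E. Chlamtáč, M. Dinitz, G. Kortsarz, B. Laekhanukit. Approximating spanners and directed Steiner forest: upper and lower bounds. *ACM Trans. Algorithms* 16, 2020.

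[15] M. Dinitz, R. Krauthgamer. Directed spanners via flow-based linear programs. STOC 2011.

[16] M. Feldman, G. Kortsarz, Z. Nutov. Improved approximation algorithms for Directed Steiner Forest. *J. Comput. Syst. Sci.* 78, 2012.

[17] W. Hesse. Directed graphs requiring large numbers of shortcuts. SODA 2003.

[18] D. Kempe, J. Kleinberg, A. Kumar. Connectivity and inference problems for temporal networks. *J. Comput. Syst. Sci.* 64, 2002.
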